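\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ms}{\mathbb M}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Hrm}{\mathrm H}
\newcommand{\Wrm}{\mathrm W}
\newcommand{\Crm}{\mathrm C}
\newcommand{\Ce}{\mathscr C_\e}
\newcommand{\Cb}{\overline{\mathscr C}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\dpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
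\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The vanishing-mass limit of optimal shapes]{A short proof of the
vanishing-mass limit for optimal elastic shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babadjian, Iurlano and Rindler showed that elastic shapes of volume $\e$ and
almost minimal compliance converge, as $\e\downarrow0$, to minimizers of a
limit compliance proposed by Bouchitt\'e. We give a short proof of their
theorem. Apart from textbook analysis it uses only Korn's inequality. In
particular it needs no relaxation theorem for the Kohn--Strang functional, no
Hashin--Shtrikman bounds and no information on the limit minimizers. The main
observation is that a light foam, inserted into the voids of an arbitrary
structure, lets one correct errors in the equilibrium equation with a constant
that does not depend on the structure. The argument applies to every Hooke's
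law, every dimension and every Lipschitz design region, and it yields full
$\Gamma$-convergence with the volume and the load prescribed exactly.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question from optimal design:
\begin{quote}
A given load is to be carried by an elastic body of volume $\e$ inside a region
$\Omega$. How do the stiffest such bodies behave as $\e\downarrow0$?
\end{quote}
Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain (domains
are open and connected). The load is a function
$f\in\Lrm^2(\partial\Omega;\R^n)$, which acts by
$\dpr{f,u}:=\int_{\partial\Omega}f\cdot u\dd\mathcal H^{n-1}$. We assume that
$\dpr{f,r}=0$ for all $r$ in the space $\Rcal$ of rigid motions, that is, of
affine maps with skew-symmetric gradient. The material is described by its
complementary energy $j^*$, a positive definite quadratic form on the space
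$\Ms$ of symmetric $n\times n$ matrices. For $0<\e<|\Omega|$ the admissible
shapes are
\[
  \A_\e:=\bigl\{\omega\subset\Omega:\ \omega\text{ is a Lipschitz domain, }
  \partial\Omega\subset\partial\omega,\ |\omega|=\e\bigr\}.
\]
Each $\omega\in\A_\e$ gives an element $\mu_\omega:=\e^{-1}\chi_\omega\dd x$ of
the set $\M^1(\Ob)$ of probability measures on $\Ob$. The rescaled compliance
of $\mu=\mu_\omega$ is
\[
  \Ce(\mu):=\inf\Bigl\{\int j^*(\sigma)\dd\mu:\ \sigma\in\Lrm^2(\mu;\Ms),\
  -\dive(\sigma\mu)=f\text{ in }\mathcal D'(\R^n;\R^n)\Bigr\},
\]
and $\Ce(\mu):=+\infty$ for all other $\mu\in\M^1(\Ob)$.

A thin wall can carry only stresses that annihilate its normal, and these are
singular matrices. Accordingly, Bouchitt\'e~\cite{Bou} introduced
\[
  \bar j(\xi):=\sup\bigl\{\xi:\tau-j^*(\tau)\ :\ \tau\in\Ms,\ \det\tau=0\bigr\}
\]
and its convex conjugate $\bar j^*$. He conjectured that $\Ce$
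$\Gamma$-converges to the functional given for $\mu\in\M^1(\Ob)$ by
\[
  \Cb(\mu):=\inf\Bigl\{\int\bar j^*(\sigma)\dd\mu:\ \sigma\in\Lrm^2(\mu;\Ms),\
  -\dive(\sigma\mu)=f\text{ in }\mathcal D'(\R^n;\R^n)\Bigr\}.
\]
For $j^*=\frac12|\cdot|^2$ and $n=2,3$ the integrand $\bar j^*$ is explicit;
see Appendix~\ref{ax}. In the plane, minimizing $\Cb$ amounts to Michell's
truss problem~\cite{Mic}.

\subsection{Main results}

For $j^*=\frac12|\cdot|^2$, $n\in\{2,3\}$ and $\Omega$ of class $\Crm^2$, the
following statement is the main theorem of Babadjian, Iurlano and
Rindler~\cite[Theorem~1.1]{BIR}. We write
$I_\e:=\inf_{\omega\in\A_\e}\Ce(\mu_\omega)$.

\begin{thm}\label{thm:min}
The functional $\Cb$ attains its minimum on $\M^1(\Ob)$, and the following
hold.
\begin{enumerate}[(i)]
\item \textbf{Almost-minimizers.} Suppose that $\omega_\e\in\A_\e$ and
$\Ce(\mu_{\omega_\e})\leq I_\e+\alpha_\e$ with $\alpha_\e\downarrow0$. Then,
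along some sequence $\e_k\downarrow0$, the measures $\mu_{\omega_{\e_k}}$
converge weakly* to a minimizer $\bar\mu$ of $\Cb$, and
\[
  \lim_{k\to\infty}\mathscr C_{\e_k}(\mu_{\omega_{\e_k}})=\Cb(\bar\mu)=\min\Cb.
\]
\item \textbf{Minimum values.} For every minimizer $\mu^*$ of $\Cb$ there are
$\omega^*_\e\in\A_\e$ such that $\mu_{\omega_\e^*}\wsto\mu^*$ as
$\e\downarrow0$ and
\[
  \min\Cb=\Cb(\mu^*)=\lim_{\e\downarrow0}\Ce(\mu_{\omega_\e^*})
  =\lim_{\e\downarrow0}I_\e .
\]
\end{enumerate}
\end{thm}

Our construction does not distinguish minimizers from other measures. We
therefore obtain Theorem~\ref{thm:min} from the following $\Gamma$-convergence
result, which was left open in~\cite[Section~1.1]{BIR}.

\begin{thm}\label{thm:gamma}
Let $\mu\in\M^1(\Ob)$.
\begin{enumerate}[(i)]
\item If $\e_k\downarrow0$ and $\mu_k\wsto\mu$ in $\M^1(\Ob)$, then
$\Cb(\mu)\leq\liminf_k\mathscr C_{\e_k}(\mu_k)$.
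\item There are $\omega_\e\in\A_\e$ such that $\mu_{\omega_\e}\wsto\mu$ and
$\Ce(\mu_{\omega_\e})\to\Cb(\mu)$ as $\e\downarrow0$.
\end{enumerate}
\end{thm}

Part~(i) follows from Plancherel's identity (Section~\ref{sc:lower}). For
part~(ii), we split the stress locally into singular matrices and let each of
them be carried by a family of thin parallel walls. This has the right energy,
but satisfies the equilibrium equation only approximately. The cost of
correcting the error depends on the Korn constant of the shape, which is the
obstacle pointed out in~\cite{BIR}.

We overcome it by filling the voids with a closed-cell foam of volume $o(\e)$.
The cost of the correction is then bounded in terms of a single cell of the
foam, \emph{whatever the walls look like} (Lemma~\ref{lem:foam}). This bound may
blow up as $\e\downarrow0$, but that does no harm: for \emph{fixed} $\e$, we can
make the error as small as we like by spacing the walls more finely. The
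resulting shape is $\Omega$ with finitely many disjoint cubes removed. So it is
automatically connected and Lipschitz, and its boundary contains
$\partial\Omega$.

\subsection{Relation to earlier work}

The upper bound in~\cite{BIR} passes through a problem with penalized volume,
in the tradition of Allaire and Kohn~\cite{AK} and Olbermann~\cite{Olb}. It
uses the explicit quasiconvex envelope of the Kohn--Strang integrand, an
integral representation theorem, and the description of the limit minimizers
by Bouchitt\'e and Buttazzo~\cite{BB}. Andreakis, Iurlano and
Rindler~\cite{AIR} recently extended Theorem~\ref{thm:min} to all Hooke's laws
and dimensions, for $\Crm^2$-domains. They streamline the lower bound, and they
relax the general Kohn--Strang functional by means of the Hashin--Shtrikman
bounds. None of these tools is needed here. In~\cite{BIR} the stress is finally
corrected by means of a norm identity, \cite[Proposition~2.5]{BIR}, which
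\cite{AIR} amends to an equivalence of norms. The constants in that equivalence
depend on the domain, and Lemma~\ref{lem:foam} supplies the control on them
that we need.

Several of our ingredients are known. The lower bound rescales the stress as
in~\cite{BIR,AIR} and then runs the Fourier argument behind Tartar's theorem on
quadratic forms~\cite{Tar}. Testing with displacements allows us to omit the
blow-up used in those two papers. The decomposition into singular matrices and
a sketch of an upper bound appear in~\cite{Bou}. Superposed laminates come from
Bourdin and Kohn~\cite{BK} and appear, for constant stresses, in the appendix
of~\cite{BIR}. Duality between stress measures and displacements of bounded
strain is central to~\cite{BB}. Extending functions into holes is a classical
device in homogenization~\cite{CSJP,OSY}. What we believe to be new is its use
to pass from approximate to exact equilibrium at fixed volume, and the
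resulting Theorem~\ref{thm:gamma}~(ii).

Finally, an $\Lrm^1$ form of the vanishing mass conjecture is proved by
Gennaioli and Rindler~\cite{GR}. For a converse, Arroyo-Rabasa, Nobili and
Violo~\cite{ANV} also repair a divergence constraint on a set of small volume.
They work with non-symmetric fields and $\Lrm^1$ bounds, and use a different
method.

\section{Preliminaries}

\subsection{Notation}

We write $\xi:\tau$ and $|\tau|$ for the Frobenius product and norm, and
$e(u):=\frac12(\nabla u+\nabla u^T)$. Fields on $\Omega$ are extended by zero,
$\|\cdot\|_p$ is the $\Lrm^p$-norm for Lebesgue measure, and $\dist$ is the
$\Lrm^2$-distance. A \emph{grid} is a tiling of $\R^n$ by translates of one
closed cube. We put
\[
  |\tau|_*:=\sqrt{2j^*(\tau)}.
\]
This is a Euclidean norm on $\Ms$. In the setting of~\cite{BIR} it is just
$|\tau|$.

\subsection{Convex analysis}

The set $B:=\{\tau\in\Ms:\det\tau=0,\ |\tau|_*\leq1\}$ is compact and
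symmetric. It spans $\Ms$ because rank-one matrices are singular. Hence
\[
  \rho(\xi):=\max_{\tau\in B}\xi:\tau
\]
is a norm, and the unit ball of the dual norm $\rho^\circ$ is the convex hull
of $B$. Optimizing over scalar multiples in the definitions of $\bar j$ and
$\bar j^*$ gives
\[
  \bar j=\tfrac12\rho^2,\qquad \bar j^*=\tfrac12(\rho^\circ)^2 .
\]
By the description of the unit ball of $\rho^\circ$, every $A\in\Ms$ is a
finite sum
\begin{equation}\label{eq:split}
  A=\sum_kA_k,\qquad A_k\neq0,\qquad A_k\nu_k=0,\qquad
  \sum_k|A_k|_*\leq\rho^\circ(A),
\end{equation}
with $A_k\in\Ms$ and unit vectors $\nu_k$ (the sum is empty if $A=0$). By
merging terms, we may assume that no two of the $\nu_k$ are parallel.

\subsection{Korn's inequality and equilibrated stresses}

We use Korn's inequality in the following form; see~\cite{Nit} for $p=2$
and~\cite{GS,DM} for general $p$.
\begin{quote}
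Let $U$ be a bounded Lipschitz domain and $2\leq p<\infty$. If
$u\in\Hrm^1(U;\R^n)$ and $e(u)\in\Lrm^p$, then $u\in\Wrm^{1,p}$, and
$\|u-r\|_{\Wrm^{1,p}(U)}\leq C(U,p)\|e(u)\|_{\Lrm^p(U)}$ for some $r\in\Rcal$.
\end{quote}
(It is often stated under the assumption $u\in\Lrm^p$. Finitely many
applications of the Sobolev embedding remove this assumption.)

In particular, $E:=\{e(u):u\in\Hrm^1(\Omega;\R^n)\}$ is a closed subspace of
$\Lrm^2(\Omega;\Ms)$. Let $P$ be the orthogonal projection onto $E$. By Korn's
inequality and the Riesz representation theorem, the set
\[
  \Sigma:=\Bigl\{\lambda\in\Lrm^2(\Omega;\Ms):
  \int_\Omega\lambda:e(u)\dd x=\dpr{f,u}
  \text{ for all }u\in\Hrm^1(\Omega;\R^n)\Bigr\}
\]
is nonempty, and it is a translate of $E^\perp$. Thus
\begin{equation}\label{eq:dist}
  \dist(\tau,\Sigma)=\|P(\tau-\lambda)\|_2\qquad\text{for every }\lambda\in\Sigma.
\end{equation}
By density of smooth functions, $\Sigma$ consists of the fields in
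$\Lrm^2(\Omega;\Ms)$ with $-\dive\lambda=f$ in $\mathcal D'(\R^n;\R^n)$. Let
$\Sigma(\omega)$ be the set of $\lambda\in\Sigma$ that vanish outside $\omega$.
The substitution $\lambda=\sigma\chi_\omega/\e$ gives
\begin{equation}\label{eq:Ce}
  \Ce(\mu_\omega)=\inf_{\lambda\in\Sigma(\omega)}
  \frac\e2\int_\Omega|\lambda|_*^2\dd x,\qquad\omega\in\A_\e.
\end{equation}

\subsection{Approximation of measures}

The next proposition replaces measures by functions while keeping the load
unchanged. We translate inwards and mollify, and then correct the load by
duality.

\begin{prop}\label{prop:smooth}
Let $\mu\in\M^1(\Ob)$ and $\sigma\in\Lrm^2(\mu;\Ms)$ satisfy
$-\dive(\sigma\mu)=f$. For small $\delta>0$ there are $\lambda_\delta\in\Sigma$
and positive $m_\delta\in\Lrm^2(\Omega)$ with $\int_\Omega m_\delta\dd x=1$
such that, as $\delta\downarrow0$,
\[
  m_\delta\dd x\wsto\mu,\qquad
  \limsup_{\delta\downarrow0}
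  \int_\Omega\frac{\rho^\circ(\lambda_\delta)^2}{m_\delta}\dd x
  \leq\int\rho^\circ(\sigma)^2\dd\mu.
\]
\end{prop}

\begin{proof}
\emph{Step~1: Smoothing.}
Since $\Omega$ is Lipschitz, we can cover $\Ob$ by finitely many open sets
$U_i$ and find vectors $a_i$ such that
$\overline{B_\delta(x+\delta a_i)}\subset\Omega$ for all $x\in U_i\cap\Ob$ and
all small $\delta$. Take nonnegative $\phi_i\in\Crm_c^\infty(U_i)$ with
$\sum_i\phi_i=1$ near $\Ob$, and a standard mollifier $\psi_\delta\geq0$
supported in $B_\delta(0)$. For $v\in\Lrm^1(\Omega)$ set
\[
  v_i(x):=\int_\Omega\psi_\delta(y-x-\delta a_i)v(y)\dd y,\qquad
  Sv:=\sum_i\phi_iv_i\in\Crm_c^\infty(\R^n).
\]
Then $Sv(x)=\int_\Omega k(x,y)v(y)\dd y$ with a bounded kernel $k\geq0$, and
$S1=1$ on $\Ob$. If $v\in\Crm(\Ob)$, then $Sv\to v$ uniformly on $\Ob$. For
$y\in\Omega$ define
\[
  (m^0,\lambda^0,w)(y):=
  \int k(x,y)\,\bigl(1,\sigma(x),\rho^\circ(\sigma(x))^2\bigr)\dd\mu(x).
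\]
These are bounded functions. Fubini's theorem and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:m0}
  \int_\Omega m^0\dd x=1,\quad m^0\dd x\wsto\mu,\quad
  \int_\Omega w\dd x=\int\rho^\circ(\sigma)^2\dd\mu,\quad
  \rho^\circ(\lambda^0)\leq\sqrt{m^0w}.
\end{equation}

\emph{Step~2: The field $\lambda^0$ is close to $\Sigma$ in $\Lrm^1$.}
Recall that $\Sigma$ is a translate of $E^\perp$. A bounded field that
annihilates $E^\perp$ belongs to $E$. Hence the Hahn--Banach formula for the
distance to a subspace of $\Lrm^1$ reads
\begin{equation}\label{eq:HB}
  \inf_{\lambda\in\Sigma}\|\lambda-\lambda^0\|_1
  =\sup\Bigl\{\dpr{f,u}-\int_\Omega\lambda^0:e(u)\dd x\ :\
  u\in\Hrm^1(\Omega;\R^n),\ \|e(u)\|_\infty\leq1\Bigr\}.
\end{equation}
Take such a $u$. Subtracting a rigid motion does not change the expression in
braces. By Korn's inequality with $p=2n$ and Morrey's embedding, we may thus
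assume $\|u\|_{\Crm^{0,1/2}(\Ob)}\leq C$. On $U_i\cap\Ob$ we then have
$|u_i-u|\leq C\sqrt\delta$, and also $e(u_i)=(e(u))_i$. As
$\sum_i\nabla\phi_i=0$ on $\Ob$, it follows that on $\Ob$
\[
  |Su-u|\leq C\sqrt\delta,\qquad
  |e(Su)-S(e(u))|\leq\Bigl|\sum_i(u_i-u)\otimes\nabla\phi_i\Bigr|
  \leq C\sqrt\delta.
\]
Testing $-\dive(\sigma\mu)=f$ with $Su$, we find
\[
  \dpr{f,u}-\int_\Omega\lambda^0:e(u)\dd x
  =\dpr{f,u-Su}+\int\sigma:\bigl(e(Su)-S(e(u))\bigr)\dd\mu\leq C\sqrt\delta,
\]
where $C$ is independent of $u$ and $\delta$. By~\eqref{eq:HB} we can choose
$\lambda_\delta\in\Sigma$ such that
$g:=\rho^\circ(\lambda_\delta-\lambda^0)\in\Lrm^2(\Omega)$ satisfies
$\|g\|_1\to0$.

\emph{Step~3: The density.}
By~\eqref{eq:m0} and the Cauchy--Schwarz inequality,
\[
  \rho^\circ(\lambda_\delta)^2\leq\bigl(\sqrt{m^0w}+g\bigr)^2\leq(m^0+g)(w+g).
\]
Set $m_\delta:=(m^0+g+\delta)/M_\delta$, where
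$M_\delta:=1+\|g\|_1+\delta|\Omega|\to1$. Then
$\rho^\circ(\lambda_\delta)^2/m_\delta\leq M_\delta(w+g)$, and the assertions
follow from~\eqref{eq:m0}.
\end{proof}

\section{Lower bound}\label{sc:lower}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}~(i)]
We drop the index $k$. After passing to a subsequence we may assume that
$\Ce(\mu_\e)$ converges to its lower limit $c$, that $c<\infty$, and that
$\mu_\e=\mu_{\omega_\e}$ with $\omega_\e\in\A_\e$. By~\eqref{eq:Ce} there are
$\lambda_\e\in\Sigma(\omega_\e)$ such that $\tau_\e:=\sqrt\e\,\lambda_\e$
satisfies $\frac12\int|\tau_\e|_*^2\dd x\to c$. Since $|\omega_\e|=\e$,
\[
  \|\lambda_\e\|_1\leq\|\tau_\e\|_2\leq C,\qquad\|\tau_\e\|_1\to0.
\]

\emph{Step~1: A Fourier estimate.}
Fix $\xi\in\Ms$ and $\varphi\in\Crm_c^\infty(\R^n)$, and put
$T_\e:=\varphi\tau_\e$. We claim that
\begin{equation}\label{eq:fourier}
  \|\xi:T_\e\|_2\leq\rho(\xi)\,\bigl\||T_\e|_*\bigr\|_2+o(1).
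\end{equation}
Let $A\in\Ms$, let $\nu$ be a unit vector, and let $\Pi:=\Id-\nu\otimes\nu$.
The matrix $\Pi A\Pi$ is singular and $|A-\Pi A\Pi|\leq2|A\nu|$. So
\[
  |\xi:A|\leq\rho(\xi)|A|_*+C|A\nu|
\]
with $C$ independent of $A$ and $\nu$. By Minkowski's inequality this extends
to complex symmetric $A$, with
$|A|_*^2:=|\operatorname{Re}A|_*^2+|\operatorname{Im}A|_*^2$. Apply it to
$A=\widehat T_\e(\zeta)$ and $\nu=\zeta/|\zeta|$. By Plancherel's identity, it
remains to see that $\widehat T_\e(\zeta)\zeta/|\zeta|\to0$ in $\Lrm^2$. We have
$\dive T_\e=\tau_\e\nabla\varphi-\sqrt\e\,\varphi f$, and
$\varphi f\in\Hrm^{-1}(\R^n;\R^n)$ by the trace theorem. Splitting the integral
at $|\zeta|=R\geq1$ gives
\[
  \int_{\R^n}\frac{|\widehat T_\e(\zeta)\zeta|^2}{|\zeta|^2}\dd\zeta
  \leq C\Bigl(R^n\|T_\e\|_1^2+R^{-2}\|\tau_\e\nabla\varphi\|_2^2
  +\e\|\varphi f\|_{\Hrm^{-1}}^2\Bigr).
\]
Letting $\e\downarrow0$ and then $R\to\infty$ proves~\eqref{eq:fourier}.

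\emph{Step~2: Testing with a displacement.}
Let $u\in\Crm_c^\infty(\R^n;\R^n)$ and $\eta>0$. Choose finitely many
$\varphi_i\in\Crm_c^\infty(\R^n)$ and $\xi_i\in\Ms$ such that
$\sum_i\varphi_i^2=1$ on $\Ob$ and
$|e(u)-\xi_i|+|\bar j(e(u))-\bar j(\xi_i)|\leq\eta$ on $\supp\varphi_i$. Since
$\lambda_\e=\e^{-1/2}\chi_{\omega_\e}\tau_\e$, the Cauchy--Schwarz
inequality,~\eqref{eq:fourier} and Young's inequality give
\begin{align*}
  \int\varphi_i^2\,\xi_i:\lambda_\e\dd x
  &\leq\|\varphi_i\|_{\Lrm^2(\mu_\e)}\,\|\xi_i:\varphi_i\tau_\e\|_2\\
  &\leq\int\varphi_i^2\,\bar j(\xi_i)\dd\mu_\e
  +\frac12\int\varphi_i^2|\tau_\e|_*^2\dd x+o(1).
\end{align*}
The sum over $i$ of the left-hand sides differs from
$\int e(u):\lambda_\e\dd x=\dpr{f,u}$ by at most $\eta\|\lambda_\e\|_1$.
Summing, and letting $\e\downarrow0$ and then $\eta\downarrow0$, we obtain
\[
  \dpr{f,u}\leq\int\bar j(e(u))\dd\mu+c.
\]

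\emph{Step~3: Duality.}
Replace $u$ by $tu$ and optimize over $t\in\R$. This gives
$|\dpr{f,u}|\leq\sqrt{2c}\,\|\rho(e(u))\|_{\Lrm^2(\mu)}$. By the Hahn--Banach
theorem there is $\sigma\in\Lrm^2(\mu;\Ms)$ with
$\|\rho^\circ(\sigma)\|_{\Lrm^2(\mu)}\leq\sqrt{2c}$ and
$\int\sigma:e(u)\dd\mu=\dpr{f,u}$ for all $u\in\Crm_c^\infty(\R^n;\R^n)$. Hence
$-\dive(\sigma\mu)=f$ and $\Cb(\mu)\leq\int\bar j^*(\sigma)\dd\mu\leq c$.
\end{proof}

\section{Foams and laminates}\label{sc:shapes}

In this section $\e$ is fixed. The first lemma turns any compact set into an
admissible shape, and an approximately equilibrated stress into an exactly
equilibrated one. It is essential that $K$ does not depend on $D$.

\begin{lem}[Foam]\label{lem:foam}
For every $\gamma>0$ there is $K=K(\gamma,n,|\Omega|)$ with the following
property. If $D\subset\Omega$ is compact and $|D|+\gamma\leq\e<|\Omega|$, then
there is $\omega\in\A_\e$ containing $D$ such that
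\[
  \dist(\tau,\Sigma(\omega))\leq K\dist(\tau,\Sigma)
\]
for all $\tau\in\Lrm^2(\Omega;\Ms)$ that vanish outside $D$.
\end{lem}

\begin{proof}
Fix $s\in(0,1)$ with $(1-s^n)|\Omega|\leq\gamma/2$. Let
$Y:=(-\frac12,\frac12)^n$ and $H:=s\overline Y$. The frame $Y\setminus H$ is a
Lipschitz domain. Given $u\in\Hrm^1(Y;\R^n)$, subtract the rigid motion
provided by Korn's inequality on $Y\setminus H$, apply a bounded extension
operator $\Hrm^1(Y\setminus H)\to\Hrm^1(Y)$, and add the rigid motion back.
This gives $\tilde u\in\Hrm^1(Y;\R^n)$ with
\begin{equation}\label{eq:cell}
  \tilde u=u\text{ on }Y\setminus H,\qquad
  \|e(\tilde u)\|_{\Lrm^2(Y)}\leq K\|e(u)\|_{\Lrm^2(Y\setminus H)},
\end{equation}
where $K\geq1$ depends only on $s$ and $n$. By scaling, the same $K$ works for
cubes of every size.

Take a grid so fine that its cubes contained in the open set
$\Omega\setminus D$ cover that set up to measure $\gamma/2$. In each of these
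cubes, remove from $\Omega$ the concentric closed cube of relative side length
$s$. The remaining set $\omega_0$ contains $D$, and
$|\omega_0|\leq|D|+\gamma\leq\e$. The holes are finitely many disjoint closed
cubes in $\Omega$, each surrounded by a connected frame. Therefore $\omega_0$
is a Lipschitz domain with $\partial\Omega\subset\partial\omega_0$.

Let $u\in\Hrm^1(\Omega;\R^n)$. Applying~\eqref{eq:cell} in each perforated
cube, we get $\tilde u\in\Hrm^1(\Omega;\R^n)$ with $\tilde u=u$ on $\omega_0$
and $\|e(\tilde u)\|_2\leq K\|e(u)\|_{\Lrm^2(\omega_0)}$. The linear functional
\[
  L(u):=\dpr{f,u}-\int_D\tau:e(u)\dd x
\]
depends only on the restriction of $u$ to $\omega_0$. If $\lambda\in\Sigma$ is
the point nearest to $\tau$, then
\[
  L(u)=L(\tilde u)=\int_\Omega(\lambda-\tau):e(\tilde u)\dd x
  \leq K\dist(\tau,\Sigma)\,\|e(u)\|_{\Lrm^2(\omega_0)}.
\]
By the Hahn--Banach and Riesz theorems, $L(u)=\int_{\omega_0}G:e(u)\dd x$ for
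some $G\in\Lrm^2(\omega_0;\Ms)$ with $\|G\|_2\leq K\dist(\tau,\Sigma)$. Thus
$\tau+G\in\Sigma(\omega_0)$.

Finally, shrink all holes about their centers by a common factor. The volume
increases continuously from $|\omega_0|\leq\e$ towards $|\Omega|>\e$. So some
factor in $(0,1]$ gives a shape $\omega\in\A_\e$ with $\omega\supset\omega_0$,
and then $\Sigma(\omega)\supset\Sigma(\omega_0)$.
\end{proof}

The second lemma concentrates a constant stress on a prescribed fraction of a
cube. This is where $\rho^\circ$ enters the upper bound.

\begin{lem}[Laminates]\label{lem:lam}
Let $Q\subset\Omega$ be a closed cube, $A\in\Ms$, $\theta\in(0,1)$ and
$\eta>0$. There are a compact set $D\subset Q$ with $|D|=\theta|Q|$ and a field
$\tau\in\Lrm^2(\Omega;\Ms)$ vanishing outside $D$ such that
\[
  \|P(\tau-A\chi_Q)\|_2\leq\eta,\qquad
  \int_Q|\tau|_*^2\dd x
  \leq|Q|\Bigl(|A|_*^2+\frac{\rho^\circ(A)^2}\theta\Bigr)+\eta.
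\]
\end{lem}

\begin{proof}
Decompose $A$ as in~\eqref{eq:split} and define $\theta_k\in(0,1)$ by
\[
  \frac1{\theta_k}-1=\frac{\rho^\circ(A)}{\theta|A_k|_*}.
\]
Then $\theta_k<\theta|A_k|_*/\rho^\circ(A)$, so $\sum_k\theta_k<\theta$. Let
$p_k$ be the $1$-periodic function equal to $1/\theta_k$ on $[0,\theta_k]$ and
to $0$ on $(\theta_k,1)$. For $h>0$ put
\[
  p_k^h(x):=p_k(x\cdot\nu_k/h),\qquad\tau^h:=\chi_Q\sum_kp_k^hA_k.
\]
Rapidly oscillating periodic functions converge weakly* in $\Lrm^\infty$ to
their means. So, as $h\downarrow0$,
\[
  p_k^h\wsto1,\qquad(p_k^h)^2\wsto1/\theta_k,\qquad
  p_k^hp_l^h\wsto1\quad(k\neq l).
\]
For the last limit, use linear coordinates two of which are $x\cdot\nu_k$ and
$x\cdot\nu_l$. Expanding the square, we obtain
\[
  \frac1{|Q|}\int_Q|\tau^h|_*^2\dd x\ \to\
  |A|_*^2+\sum_k\Bigl(\frac1{\theta_k}-1\Bigr)|A_k|_*^2
  \leq|A|_*^2+\frac{\rho^\circ(A)^2}\theta.
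\]
The field $\tau^h$ vanishes outside the compact set
$D^h:=Q\cap\bigcup_k\{p_k^h\neq0\}$, and
$\limsup_{h\downarrow0}|D^h|\leq|Q|\sum_k\theta_k<\theta|Q|$.

Next we show that $P(\tau^h-A\chi_Q)\to0$. Fix $k$ and let $q^h:=p_k^h-1$. It
suffices to prove that $P(bq^hA_k)\to0$ for every $b\in\Lrm^2(\Omega)$. Since
$q^h$ is uniformly bounded, we may assume by density that
$b\in\Crm_c^\infty(\Omega)$. From $A_k\nu_k=0$ we get $\dive(q^hA_k)=0$, and
hence
\[
  \|P(bq^hA_k)\|_2=\sup_{\|e(u)\|_2\leq1}\int_\Omega bq^hA_k:e(u)\dd x
  =\sup_{\|e(u)\|_2\leq1}\Bigl(-\int_\Omega q^h(A_k\nabla b)\cdot u\dd x\Bigr).
\]
By Korn's inequality we may restrict $u$ to a bounded subset of $\Hrm^1$, which
is relatively compact in $\Lrm^2$. As $q^hA_k\nabla b\rightharpoonup0$ in
$\Lrm^2$, the supremum tends to zero.

Now take $\tau:=\tau^h$ with $h$ small. Let $D$ be the union of $D^h$ and a
closed cube concentric with $Q$, whose size is chosen so that $|D|=\theta|Q|$.
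\end{proof}

Together, the two lemmas produce a shape with a prescribed local volume
fraction.

\begin{prop}\label{prop:shape}
Let $\lambda\in\Sigma$, and let $\theta\colon\Omega\to(0,1)$ be measurable with
\[
  \int_\Omega\theta\dd x<\e<|\Omega|,\qquad
  J:=\int_\Omega\Bigl(|\lambda|_*^2+\frac{\rho^\circ(\lambda)^2}\theta\Bigr)\dd x
  <\infty.
\]
For every $\eta>0$ there is $\omega\in\A_\e$ such that
\[
  \Ce(\mu_\omega)\leq\frac\e2J+\eta\qquad\text{and}\qquad
  \int_\omega\varphi\dd x\geq\int_\Omega\theta\varphi\dd x-\eta
\]
for all $1$-Lipschitz functions $\varphi\colon\R^n\to[0,1]$.
\end{prop}

\begin{proof}
First fix the constant $K$ of Lemma~\ref{lem:foam} for
$\gamma:=\e-\int_\Omega\theta\dd x$. Then let $\delta>0$. Given a grid of side
$\ell$, let $Q_1,\dots,Q_N$ be its cubes contained in $\Omega$, and let
$\lambda_i$ and $\theta_i$ be the averages of $\lambda$ and $\theta$ over
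$Q_i$. Choose $\ell$ so small that
\begin{equation}\label{eq:grid}
  \Bigl\|\lambda-\sum_i\lambda_i\chi_{Q_i}\Bigr\|_2\leq\delta,\qquad
  \ell\sqrt n\,|\Omega|+\Bigl|\Omega\setminus\bigcup_iQ_i\Bigr|\leq\eta.
\end{equation}
Lemma~\ref{lem:lam}, applied to $(Q_i,\lambda_i,\theta_i)$ with tolerance
$\delta/N$, gives sets $D_i$ and fields $\tau_i$. Put $D:=\bigcup_iD_i$ and
$\tau:=\sum_i\tau_i$. Then $|D|+\gamma\leq\e$. By~\eqref{eq:dist}
and~\eqref{eq:grid}, and by Jensen's inequality for the convex function
$(A,t)\mapsto|A|_*^2+\rho^\circ(A)^2/t$,
\[
  \dist(\tau,\Sigma)\leq2\delta,\qquad\int_\Omega|\tau|_*^2\dd x\leq J+\delta.
\]
Lemma~\ref{lem:foam} provides $\omega\in\A_\e$ with $D\subset\omega$ and
$\dist(\tau,\Sigma(\omega))\leq2K\delta$. So, by~\eqref{eq:Ce},
\[
  \Ce(\mu_\omega)\leq\frac\e2\bigl(\sqrt{J+\delta}+CK\delta\bigr)^2,
\]
where $C$ depends only on $j^*$. Since $K$ was fixed before $\delta$, the first
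inequality holds once $\delta$ is small. For the second, note that
$|\omega\cap Q_i|\geq|D_i|=\int_{Q_i}\theta\dd x$, whence
\[
  \int_{\omega\cap Q_i}\varphi\dd x
  \geq\min_{Q_i}\varphi\cdot\int_{Q_i}\theta\dd x
  \geq\int_{Q_i}\theta\varphi\dd x-\ell\sqrt n\,|Q_i|.
\]
Sum over $i$ and use~\eqref{eq:grid}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}~(ii)]
Suppose first that $\Cb(\mu)<\infty$. By the direct method in
$\Lrm^2(\mu;\Ms)$, the infimum defining $\Cb(\mu)$ is attained at some
$\sigma$. Take $\lambda_\delta$ and $m_\delta$ from
Proposition~\ref{prop:smooth}. Let $\delta=\delta(\e)\to0$ so slowly that
\[
  \e\bigl(\|\lambda_\delta\|_2^2+\|m_\delta\|_2^2\bigr)\to0
  \qquad\text{as }\e\downarrow0.
\]
The function $\theta:=\e m_\delta/(1+\e m_\delta)$ takes values in $(0,1)$ and
satisfies
\[
  \int_\Omega\theta\dd x<\e,\qquad
  \frac\e\theta=\e+\frac1{m_\delta},\qquad
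  \frac\theta\e\geq m_\delta-\e m_\delta^2.
\]
Proposition~\ref{prop:shape}, applied to $\lambda_\delta$, $\theta$ and
$\eta=\e^2$, gives $\omega_\e\in\A_\e$ with
\[
  \Ce(\mu_{\omega_\e})
  \leq\frac12\int_\Omega\frac{\rho^\circ(\lambda_\delta)^2}{m_\delta}\dd x
  +C\e\|\lambda_\delta\|_2^2+\e^2\leq\Cb(\mu)+o(1).
\]
Moreover, for every $1$-Lipschitz $\varphi\colon\R^n\to[0,1]$,
\[
  \int\varphi\dd\mu_{\omega_\e}
  \geq\int_\Omega\varphi m_\delta\dd x-\e\|m_\delta\|_2^2-\e
  \ \to\ \int\varphi\dd\mu.
\]
The same holds for $1-\varphi$, and $\mu_{\omega_\e}$ and $\mu$ are probability
measures. Hence $\int\varphi\dd\mu_{\omega_\e}\to\int\varphi\dd\mu$. These
functions $\varphi$ span a dense subspace of $\Crm(\Ob)$, so
$\mu_{\omega_\e}\wsto\mu$. By part~(i), $\Ce(\mu_{\omega_\e})\to\Cb(\mu)$.

If $\Cb(\mu)=\infty$, then by part~(i) any $\omega_\e\in\A_\e$ with
$\mu_{\omega_\e}\wsto\mu$ will do. Such shapes are given by the case just
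treated, applied with the load $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $I:=\inf\Cb$. It is finite, because $\Sigma\neq\emptyset$ implies that
$\Cb$ is finite at the normalized Lebesgue measure on $\Omega$.
Theorem~\ref{thm:gamma}~(ii) gives $\limsup_{\e\downarrow0}I_\e\leq I$.

Let $\omega_\e$ be as in~(i); such shapes exist, for instance with
$\alpha_\e=\e$. Since $\M^1(\Ob)$ is weakly* compact, every sequence
$\e_k\downarrow0$ has a subsequence along which
$\mu_k:=\mu_{\omega_{\e_k}}$ converges weakly* to some $\bar\mu\in\M^1(\Ob)$.
By Theorem~\ref{thm:gamma}~(i),
\[
  I\leq\Cb(\bar\mu)\leq\liminf_{k\to\infty}\mathscr C_{\e_k}(\mu_k)
  \leq\limsup_{k\to\infty}\mathscr C_{\e_k}(\mu_k)
  =\limsup_{k\to\infty}I_{\e_k}\leq I.
\]
So $\bar\mu$ is a minimizer, and both $\mathscr C_{\e_k}(\mu_k)$ and $I_{\e_k}$
tend to $I$. This proves~(i). As the original sequence was arbitrary, it also
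shows that $I_\e\to I$. Part~(ii) now follows from
Theorem~\ref{thm:gamma}~(ii) with $\mu=\mu^*$.
\end{proof}

\appendix

\section{The limit integrand for the Frobenius norm}\label{ax}

The theorem in~\cite{BIR} is stated in terms of an explicit formula for
$\bar j^*$, known from~\cite{AK,Bou}. For completeness we check that it agrees
with the integrand used above. Let $j^*=\frac12|\cdot|^2$, and number the
eigenvalues of a matrix by increasing modulus.

If $\tau\nu=0$ with $|\nu|=1$, and $\Pi:=\Id-\nu\otimes\nu$, then
\[
  \xi:\tau=(\xi\Pi):\tau\leq|\xi\Pi|\,|\tau|,\qquad
  |\xi\Pi|^2=|\xi|^2-|\xi\nu|^2\leq|\xi|^2-\xi_1^2.
\]
Equality holds throughout when $\xi\nu=\xi_1\nu$ and $\tau=\xi\Pi$. Hence
$\rho(\xi)^2=\xi_2^2+\dots+\xi_n^2$.

To compute $\rho^\circ(\tau)$ we may assume that $\tau$ is diagonal. Averaging
over conjugations by diagonal sign matrices replaces $\xi$ by its diagonal
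part. This preserves $\xi:\tau$ and does not increase $\rho(\xi)$. After
adjusting signs and reordering, we find
\[
  \rho^\circ(\tau)=\max\Bigl\{\sum_i|\tau_i|x_i\ :\
  0\leq x_1\leq\dots\leq x_n,\ x_2^2+\dots+x_n^2\leq1\Bigr\},
\]
and we may take $x_1=x_2$. For $n=2$ this gives
$\bar j^*(\tau)=\frac12(|\tau_1|+|\tau_2|)^2$. For $n=3$ we must maximize
$(|\tau_1|+|\tau_2|)x_2+|\tau_3|x_3$ over the sector $0\leq x_2\leq x_3$ of the
unit disc. The result is
\[
  \bar j^*(\tau)=
  \begin{cases}
    \frac12\bigl[(|\tau_1|+|\tau_2|)^2+\tau_3^2\bigr]
      &\text{if }|\tau_1|+|\tau_2|\leq|\tau_3|,\\[2pt]
    \frac14\bigl(|\tau_1|+|\tau_2|+|\tau_3|\bigr)^2&\text{otherwise.}
  \end{cases}
\]
These are the formulas of~\cite{BIR}.

\end{document}
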